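\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zl}{\mathbb{Z}_{(2)}}
\newcommand{\Zc}{\overline{\mathbb{Z}}_2}
\newcommand{\Qc}{\overline{\mathbb{Q}}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{finiteness}}
\newtheorem*{latticethm}{Theorem \ref{scalar}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Theta constants and Hecke eigenvalues modulo $128$ in level $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

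\begin{abstract}
We give a short, elementary proof of Rustom's theorem that an eigenform of level $1$ and weight $k$ satisfies $a_\ell\equiv 1+\ell^{k-1}$ modulo $128$ at every odd prime $\ell$, and that these eigenforms fall into finitely many classes modulo $128$. We show that, for odd $n$, the operator $T_n$ acts modulo $128$ as the scalar $\sigma_{k-1}(n)$ on the lattice spanned by the monomials of weight $k$ in $\theta_2^4$ and $\theta_3^4$. This follows from the binomial theorem and a count of zeros at the three cusps of $\Gamma(2)$. The proof uses no computer calculation, modular symbols or $p$-adic modular forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix a level and a prime $p$ not dividing it. As the weight varies one obtains infinitely many Hecke eigenforms, but by work of Serre, Tate and Jochnowitz (\cite{Jo82}) their eigenvalues form only finitely many systems modulo $p$. Kiming, Rustom and Wiese (\cite{KRW16}) conjectured that the same is true modulo each power of $p$, and related this to a question of Buzzard on the degrees of $p$-adic coefficient fields. Rustom (\cite{Ru19}) proved the conjecture in level $1$ for the modulus $2^7$, with substantial help from a computer. Our purpose is to prove his theorem by hand, in a way that shows where the exponent $7$ comes from.

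\subsection{Congruences between eigenforms}
Throughout, an \emph{eigenform} is a cuspidal Hecke eigenform $f=\sum a_n(f)e^{2\pi \mathrm{i} n\tau}$ with $a_1(f)=1$. We regard algebraic numbers as elements of $\Qc$ through a fixed embedding. We write $v$ for the valuation of $\Qc$ with $v(2)=1$, and $\Zc$ for its valuation ring. Two eigenforms are congruent modulo $128\Zc$ if their $n$th coefficients are congruent for every $n\ge1$. As usual, $\sigma_{k-1}(n)=\sum_{d\mid n}d^{k-1}$.

For the form $\Delta$ of weight $12$, congruences between $a_n$ and $\sigma_{11}(n)$ modulo high powers of $2$ are classical (\cite{BC47}, \cite{Ko62}). Hatada found congruences that hold in all weights at once.

\begin{theorem}[\cite{Ha79}]
Every eigenform $f$ of level $1$ has $a_2(f)\in 8\Zc$, and $a_\ell(f)-1-\ell\in 8\Zc$ for each odd prime $\ell$.
\end{theorem}

In \cite{Ha81} he reached the modulus $32$ for $\ell\equiv\pm1\pmod{16}$. His arguments use lattices of periods. Calegari and Emerton (\cite{CE04}, \S3) recast them cohomologically and stated the underlying principle: one should look for a Hecke-stable lattice on whose reduction the operators are as nearly semisimple as possible.

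Rustom's proof for the modulus $128$, which is the only one known to us, has four parts. Generators of the $2$-adic Hecke algebra are found using Katz's divided congruences, Nicolas--Serre theory and a computer search. The eigenvalues of $T_3$ and $T_5$ are determined from $2048$ machine-generated identities between modular symbols. The congruence for general $\ell$ is then reduced to weights at most $46$ and checked there by machine. Finally, $a_2$ is controlled by a result of \cite{KRW16} that rests on work of Coleman and Wan.

\subsection{Results and strategy}
We prove the main theorem of \cite{Ru19} in full.

\begin{mainthm}
Let $f$ be an eigenform of level $1$ and weight $k$. Then
\[ a_n(f)\equiv\sigma_{k-1}(n)\pmod{128\Zc}\qquad\text{for all odd } n. \]
In particular $a_\ell(f)\equiv1+\ell^{k-1}\pmod{128\Zc}$ for all odd primes $\ell$. Moreover, the eigenforms of level $1$, of all weights, lie in finitely many classes modulo $128\Zc$.
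\end{mainthm}

We follow the principle of Hatada and Calegari--Emerton, but with a different lattice. Let $\Zl$ be the ring of rational numbers with odd denominator, and let $R_k$ be the weight $k$ part of the ring $R=\Zl[\theta_2^4,\theta_3^4]$ of modular forms on $\Gamma(2)$.

\begin{latticethm}
For all odd $n\geq 1$ and even $k\geq0$ we have
\[ \bigl(T_n-\sigma_{k-1}(n)\bigr)R_k\subset128R_k. \]
\end{latticethm}

The idea is that $nT_n$ is a sum of ring homomorphisms, each of which moves the generators of $R$ only slightly. The binomial theorem therefore expands $T_n-\sigma_{k-1}(n)$ in terms of cusp forms of weights $2r=0,2,4,\dots$, each built from products of $r$ small differences. For $r\le2$ there are no nonzero cusp forms. For $r\geq3$ the forms are so divisible at the cusps that, unless they lay in $128R$, they would yield a nonzero polynomial over $\F_2$ with more linear factors than its degree allows.

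Section \ref{section:theta} recalls the classical facts that we need, and Section \ref{section:hecke} proves Theorem \ref{scalar}. In Section \ref{section:finiteness} we treat $a_2$ and deduce Theorem \ref{finiteness}. The treatment of $a_2$ is a finite-dimensional version of a known argument. Bounding slopes by the divisibility of the columns of a matrix goes back to Serre (\cite{Se62}). It was applied uniformly in the weight by Wan (\cite{Wa98}), and explicitly for $p=2$ in \cite{Em98} and \cite{Sm07}. The passage from bounded degree to finiteness is as in \cite{KRW16}. We use none of the results of these papers. The appendix, which is not needed for the proof, shows that $128$ is optimal.

\section{Modular forms and theta constants}\label{section:theta}

Put $q=e^{\pi \mathrm{i}\tau}$. For even $k\geq0$, let $M_k$ be the space of modular forms of weight $k$ on $\Gamma(2)$. For $F\in M_k$ and an integral matrix $\gamma=\smat abcd$ of positive determinant, set
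\[ (F|\gamma)(\tau)=(\det\gamma)^k(c\tau+d)^{-k}F(\gamma\tau). \]
This is a right action, and $(FG)|\gamma=(F|\gamma)(G|\gamma)$. Let
\[ \theta_2=\sum_{m\in\Z}q^{(m+1/2)^2},\qquad \theta_3=\sum_{m\in\Z}q^{m^2},\qquad \theta_4=\sum_{m\in\Z}(-1)^mq^{m^2}, \]
\[ X=\theta_2^4,\qquad Y=-\theta_3^4,\qquad Z=\theta_4^4. \]
We use three textbook facts (see \cite{Ra77}, Chapter 7, and \cite{BB87}, Chapter 2).
\begin{enumerate}[(a)]
\item The forms $X,Y,Z$ lie in $M_2$ and satisfy $X+Y+Z=0$. The graded ring $\bigoplus_k M_k$ is the polynomial ring $\C[X,Y]$.
\item The matrices $\smat1101$ and $\smat0{-1}10$ send $(X,Y,Z)$ to $(-X,-Z,-Y)$ and $(-Z,-Y,-X)$ respectively.
\item We have $\theta_2(\tau/2)^2=2\theta_2(\tau)\theta_3(\tau)$ and $\theta_3(\tau/2)^2=\theta_2(\tau)^2+\theta_3(\tau)^2$.
\end{enumerate}
Since $\theta_2=2q^{1/4}\sum_{m\geq0}q^{m(m+1)}$ and $\theta_3,\theta_4\in1+2q\Z[[q]]$, we have
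\begin{equation}\label{qexp}
X\in16q\bigl(1+q\Z[[q]]\bigr),\qquad -Y,\ Z\in1+8q\Z[[q]].
\end{equation}
In particular, a form in $M_k$ has a rational $q$-expansion if and only if it lies in $\Q[X,Y]$. As in the introduction, $R=\Zl[X,Y]$ and $R_k=R\cap M_k$.

By (b), the group $\SL_2(\Z)$ acts on $R$ by ring automorphisms and permutes $X,Y,Z$ transitively up to sign. For each $L\in\{X,Y,Z\}$ choose $g_L\in\SL_2(\Z)$ with $L|g_L=\pm X$, taking $g_X=1$. We call the $q$-expansion of $F|g_L$ the \emph{expansion of $F$ at $L$}. It is an expansion at the cusp where $L$ vanishes. The following lemma turns divisibility at a cusp into vanishing modulo $2$.

\begin{lemma}\label{zeros}
Let $G\in R_{2r}$ have nonzero image $\overline G$ in $R/2R=\F_2[X,Y]$. Let $L\in\{X,Y,Z\}$, and let $m_L$ be the multiplicity of $L$ as a factor of $\overline G$.
\begin{enumerate}[(i)]
\item If the expansion of $G$ at $L$ has constant term $0$, then $m_L\geq1$.
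\item If the expansion of $G$ at $L$ lies in $2^s\Zl[[q]]$, where $s\in\Z$, then $4m_L\geq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
After applying $g_L$ we may assume that $L=X$. Write
\[ G=\sum_{i=0}^r c_iX^iY^{r-i}=\sum_{i=0}^r16^ic_i\cdot(X/16)^iY^{r-i}. \]
Then $m_X$ is the least $i$ for which $c_i$ is a unit of $\Zl$. The constant term of $G$ is $\pm c_0$, which gives (i). By \eqref{qexp}, the series $(X/16)^iY^{r-i}$ has integer coefficients and begins with $\pm q^i$. Under the hypothesis of (ii), induction on $i$ therefore gives $16^ic_i\in2^s\Zl$ for all $i$. Now take $i=m_X$.
\end{proof}

We next recall the Hecke operators. For odd $n\geq1$ let
\[ H_n=\left\{\begin{pmatrix}a&2b\\0&d\end{pmatrix}:\ a,b,d\in\Z,\ ad=n,\ 0\le b<d\right\}, \]
and write $a_\gamma$ for the upper left entry of $\gamma\in H_n$. As $d$ is odd, $2b$ runs through the residues modulo $d$. So $H_n$ represents the integral matrices of determinant $n$ modulo left multiplication by $\SL_2(\Z)$. Its elements are congruent to $1$ modulo $2$, so it also represents the cosets $\Gamma(2)\gamma$ with $\det\gamma=n$ and $\gamma\equiv1\pmod2$. Conjugation by $\SL_2(\Z)$ permutes these cosets. The Hecke operator on $M_k$ is
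\[ T_nF=\frac1n\sum_{\gamma\in H_n}F|\gamma,\qquad\text{that is,}\qquad T_n\sum_m c_mq^m=\sum_{ad=n}a^{k-1}\sum_mc_{dm}q^{am}. \]
It preserves rationality of $q$-expansions, and on forms of level $1$ it is the usual $T_n$. Note also that
\begin{equation}\label{sigma}
\sum_{\gamma\in H_n}a_\gamma^k=\sum_{ad=n}da^k=n\sigma_{k-1}(n).
\end{equation}

\section{Hecke operators modulo $128$}\label{section:hecke}

The heart of the paper is the following statement.

\begin{theorem}\label{scalar}
For all odd $n\geq 1$ and even $k\geq0$ we have
\[ \bigl(T_n-\sigma_{k-1}(n)\bigr)R_k\subset128R_k. \]
\end{theorem}

Fix $n$. For $r\ge0$ and $L_1,\dots,L_r\in\{\pm X,\pm Y,\pm Z\}$, define
\[ E(L_1,\dots,L_r)=\sum_{\gamma\in H_n}\left(\prod_{h=1}^r\bigl(L_h|\gamma-L_h\bigr)-\prod_{h=1}^r\bigl(a_\gamma^2L_h-L_h\bigr)\right). \]
Multiplying out the first product and summing over $\gamma$ gives a sum of terms $\pm nF\cdot T_n(F')$, where $F$ and $F'$ are complementary subproducts of $L_1\cdots L_r$. Hence $E(L_1,\dots,L_r)$ lies in $\Q[X,Y]$ and is homogeneous of degree $r$.

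\begin{lemma}\label{cusps}
Let $L,L_1,\dots,L_r\in\{X,Y,Z\}$, and let $r_L$ be the number of indices $h$ with $L_h=L$. The expansion of $E(L_1,\dots,L_r)$ at $L$ lies in $2^{3r+r_L}q\Z[[q]]$.
\end{lemma}

\begin{proof}
For $g\in\SL_2(\Z)$ we have $(L_h|\gamma)|g=(L_h|g)|(g^{-1}\gamma g)$, and $g^{-1}H_ng$ represents the same $\Gamma(2)$-cosets as $H_n$. Therefore
\[ E(L_1,\dots,L_r)|g=E(L_1|g,\dots,L_r|g). \]
Taking $g=g_L$ and pulling out signs reduces us to the case $L=X$.

We work in $\Z[\zeta_n][[q^{1/n}]]$, where $\zeta_n=e^{2\pi\mathrm{i}/n}$. For $\gamma=\smat a{2b}0d\in H_n$, the series $L_h|\gamma$ is obtained from $a^2L_h$ by the substitution $q\mapsto\zeta_d^bq^{a/d}$. So the two products in the definition of $E$ have the same constant term. By \eqref{qexp} and the congruence $a^2\equiv1\pmod 8$, the three series
\[ L_h,\qquad a^2L_h,\qquad L_h|\gamma \]
are all congruent modulo $8$ to the constant term of $L_h$. If $L_h=X$, they are all divisible by $16$. Thus both products are divisible by $8^{r-r_X}16^{r_X}=2^{3r+r_X}$. Since $E(L_1,\dots,L_r)$ has rational coefficients, the lemma follows.
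\end{proof}

Write $E_{i,j}=E(X,\dots,X,Y,\dots,Y)$, with $i$ entries $X$ and $j$ entries $Y$.

\begin{proposition}\label{key}
For all $i,j\geq0$ we have $E_{i,j}\in128R$.
\end{proposition}

\begin{proof}
Put $r=i+j$, so that $(r_X,r_Y,r_Z)=(i,j,0)$ has sum $r$. If the claim fails, then $E_{i,j}=2^eG$ with an integer $e\le6$ and a form $G\in R_{2r}$ such that $\overline G\neq0$. Lemmas \ref{zeros} and \ref{cusps} give
\begin{equation}\label{bounds}
m_L\geq1\qquad\text{and}\qquad4m_L\geq3r+r_L-6\qquad\text{for }L=X,Y,Z.
\end{equation}
Modulo $2$, the forms $X,Y,Z$ are three distinct linear polynomials, so
\[ m_X+m_Y+m_Z\le r. \]
Summing the first inequality of \eqref{bounds} over $L$ gives $r\geq3$. Summing the second gives $4r\geq10r-18$, that is, $r\le3$. Hence $r=3$ and every $m_L$ equals $1$. The second inequality now says that every $r_L$ is at most $1$. This contradicts $i+j=3$.
\end{proof}

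\begin{proof}[Proof of Theorem \ref{scalar}]
It suffices to treat $F=X^uY^w$ with $2(u+w)=k$. For $\gamma\in H_n$, apply the binomial theorem to
\begin{align*}
F|\gamma&=\bigl(X+(X|\gamma-X)\bigr)^u\bigl(Y+(Y|\gamma-Y)\bigr)^w,\\
a_\gamma^kF&=\bigl(X+(a_\gamma^2X-X)\bigr)^u\bigl(Y+(a_\gamma^2Y-Y)\bigr)^w.
\end{align*}
Subtracting, summing over $\gamma$ and using \eqref{sigma}, we obtain
\begin{equation}\label{binomial}
n\bigl(T_n-\sigma_{k-1}(n)\bigr)F=\sum_{i=0}^u\sum_{j=0}^w\binom ui\binom wjX^{u-i}Y^{w-j}E_{i,j}.
\end{equation}
The right side lies in $128R$ by Proposition \ref{key}, and $n$ is a unit of $\Zl$.
\end{proof}

\section{Finiteness of eigenforms modulo $128\Zc$}\label{section:finiteness}

We can now turn to Rustom's theorem.

\begin{theorem}\label{finiteness}
Let $f$ be an eigenform of level $1$ and weight $k$. Then
\[ a_n(f)\equiv\sigma_{k-1}(n)\pmod{128\Zc}\qquad\text{for all odd } n. \]
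In particular $a_\ell(f)\equiv1+\ell^{k-1}\pmod{128\Zc}$ for all odd primes $\ell$. Moreover, the eigenforms of level $1$, of all weights, lie in finitely many classes modulo $128\Zc$.
\end{theorem}

The last assertion also involves the coefficients of even index. These are governed by the Hecke relation
\begin{equation}\label{hecke2}
a_{2m}(f)=a_2(f)a_m(f)-2^{k-1}a_{m/2}(f),
\end{equation}
where $a_{m/2}(f)=0$ for odd $m$. So we need one fact about $a_2$.

\begin{proposition}\label{a2}
If $f$ is an eigenform of level $1$ with $v(a_2(f))<7$, then $a_2(f)$ has degree at most $7$ over $\Q_2$.
\end{proposition}

\begin{proof}
Let $k$ be the weight of $f$. Define $U\sum c_mq^m=\sum c_{2m}q^m$, so that $UF$ consists of the terms of $F(\tau/2)$ with integral exponent. Put $x=\theta_2^2\in q^{1/2}\Z[[q]]$ and $y=\theta_3^2\in\Z[[q]]$. By fact (c) of Section \ref{section:theta},
\[ (X^iY^j)(\tau/2)=(-1)^j\,4^i(xy)^i(x+y)^{2j}. \]
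To obtain $U(X^iY^j)$ we keep the monomials of even degree in $x$. These also have even degree in $y$, and $x^2=X$, $y^2=-Y$. Thus $U$ preserves $M_k$. Its matrix in the basis $X^iY^{k/2-i}$, $0\le i\le k/2$, is integral, and column $i$ is divisible by $4^i$.

Let $\alpha,\beta$ be the roots of $t^2-a_2(f)t+2^{k-1}$, with $v(\alpha)\le v(\beta)$. Then $v(\alpha)<7$. By \eqref{hecke2}, the nonzero form
\[ f(\tau/2)-\beta f(\tau)=\sum_{m\geq1}\bigl(a_m(f)-\beta a_{m/2}(f)\bigr)q^m\in M_k \]
is an eigenvector of $U$ with eigenvalue $\alpha$.

Let $s\geq1$ be the number of eigenvalues of $U$ on $M_k$ of valuation less than $7$, counted with multiplicity. Let $e_s$ be the $s$th elementary symmetric function of all the eigenvalues. The product of those $s$ eigenvalues is the unique term of least valuation in $e_s$, so $v(e_s)<7s$. But $e_s$ is also the sum of the principal $s\times s$ minors of the matrix, so
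\[ v(e_s)\geq2\bigl(0+1+\dots+(s-1)\bigr)=s(s-1). \]
Hence $s\le7$. Every conjugate of $\alpha$ over $\Q_2$ is an eigenvalue of $U$ of valuation $v(\alpha)$, so $[\Q_2(\alpha):\Q_2]\le7$. Finally, $a_2(f)=\alpha+2^{k-1}/\alpha$ lies in $\Q_2(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
Let $n$ be odd. By Theorem \ref{scalar}, the operator $(T_n-\sigma_{k-1}(n))/128$ on $M_k$ has a matrix with entries in $\Zl$. Its eigenvalues therefore lie in $\Zc$. Since $f\in M_k$, one of them is $(a_n(f)-\sigma_{k-1}(n))/128$. This proves the congruence.

As $k\geq12$, relation \eqref{hecke2} now gives
\[ a_{2^en}(f)\equiv a_2(f)^e\,\sigma_{k-1}(n)\pmod{128\Zc}\qquad(e\geq0,\ n\text{ odd}). \]
The group $(\Z/128\Z)^\times$ has exponent $32$, so the class of $f$ is determined by $k$ modulo $32$ and $a_2(f)$ modulo $128\Zc$. The field $\Q_2$ has only finitely many extensions of degree at most $7$ in $\Qc$. Let $\mathcal O$ be the ring of integers of their compositum. By Proposition \ref{a2}, $a_2(f)$ lies in $128\Zc$ or in $\mathcal O$. Since $\mathcal O/128\mathcal O$ is finite, the proof is complete.
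\end{proof}

\begin{remark}
The map $F(\tau)\mapsto F(2\tau)$ identifies $M_k$ with $M_k(\Gamma_0(4))$ and commutes with $T_n$ for odd $n$. So the first paragraph of the proof also shows that every eigenvalue of such a $T_n$ on $M_k(\Gamma_0(4))$ is congruent to $\sigma_{k-1}(n)$ modulo $128\Zc$.
\end{remark}

\appendix
\section{Examples}

We work out the critical case $r=3$ of Proposition \ref{key} for $n=3$. By Lemma \ref{cusps}, each $E_{i,j}$ vanishes at all three cusps, so it is divisible by $XYZ$ in $\Q[X,Y]$. In particular $E_{i,j}=0$ for $i+j\le2$. Since $\sigma_5(3)=244$, formula \eqref{binomial} shows that $3(T_3-244)(X^2Y)=E_{2,1}$ is a constant multiple of $XYZ$. Now
\[ X^2Y=-256q^2-2048q^3+\cdots,\qquad XYZ=-16q+\cdots. \]
Comparing coefficients of $q$ gives
\[ (T_3-244)(X^2Y)=128\,XYZ. \]
So the modulus in Theorem \ref{scalar} cannot be raised to $256$.

The same is true of the congruence in Theorem \ref{finiteness}. The two eigenforms of level $1$ and weight $24$ differ by $\pm24\sqrt{144169}\,\Delta^2$ (\cite{Za08}, \S4.1), and the coefficient of $e^{6\pi\mathrm{i}\tau}$ in $\Delta^2$ is $-48$. Their eigenvalues for $T_3$ therefore differ by $\pm2^7\cdot9\sqrt{144169}$, which has valuation exactly $7$.

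\begin{thebibliography}{KRW16}

\bibitem[BC47]{BC47} R.~P. Bambah and S.~Chowla, \emph{The residue of Ramanujan's function $\tau(n)$ to the modulus $2^8$}, J. London Math. Soc. \textbf{22} (1947), 140--147.

\bibitem[BB87]{BB87} J.~M. Borwein and P.~B. Borwein, \emph{Pi and the AGM}, Wiley, New York, 1987.

\bibitem[CE04]{CE04} F.~Calegari and M.~Emerton, \emph{The Hecke algebra $\mathbf T_k$ has large index}, Math. Res. Lett. \textbf{11} (2004), 125--137; arXiv:math/0311367.

\bibitem[Em98]{Em98} M.~Emerton, \emph{$2$-adic modular forms of minimal slope}, Ph.D. thesis, Harvard University, 1998.

\bibitem[Ha79]{Ha79} K.~Hatada, \emph{Eigenvalues of Hecke operators on $\mathrm{SL}(2,\mathbf Z)$}, Math. Ann. \textbf{239} (1979), 75--96.

\bibitem[Ha81]{Ha81} K.~Hatada, \emph{Congruences for eigenvalues of Hecke operators on $\mathrm{SL}_2(\mathbf Z)$}, Manuscripta Math. \textbf{34} (1981), 305--326.

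\bibitem[Jo82]{Jo82} N.~Jochnowitz, \emph{Congruences between systems of eigenvalues of modular forms}, Trans. Amer. Math. Soc. \textbf{270} (1982), 269--285.

\bibitem[KRW16]{KRW16} I.~Kiming, N.~Rustom and G.~Wiese, \emph{On certain finiteness questions in the arithmetic of modular forms}, J. London Math. Soc. (2) \textbf{94} (2016), 479--502; arXiv:1408.3249.

\bibitem[Ko62]{Ko62} O.~Kolberg, \emph{Congruences for Ramanujan's function $\tau(n)$}, \AA rbok Univ. Bergen Mat.-Natur. Ser. (1962), no.~11.

\bibitem[Ra77]{Ra77} R.~A. Rankin, \emph{Modular forms and functions}, Cambridge University Press, 1977.

\bibitem[Ru19]{Ru19} N.~Rustom, \emph{Congruences modulo prime powers of Hecke eigenvalues in level $1$}, Res. Number Theory \textbf{5} (2019); arXiv:1710.00928.

\bibitem[Se62]{Se62} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

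\bibitem[Sm07]{Sm07} L.~Smithline, \emph{Bounding slopes of $p$-adic modular forms}, arXiv:0705.3614.

\bibitem[Wa98]{Wa98} D.~Wan, \emph{Dimension variation of classical and $p$-adic spaces of modular forms}, Invent. Math. \textbf{133} (1998), 449--463.

\bibitem[Za08]{Za08} D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, Berlin, 2008, 1--103.

\end{thebibliography}

\end{document}
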